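\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Closed Geodesics with the Same Oriented Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simple closed geodesic in a hyperbolic 3-manifold of finite volume is not determined by its oriented complement, and that neither is its length. The Whitehead link complement already contains infinitely many pairs of simple closed geodesics which have different lengths but orientation-preservingly homeomorphic complements. We deduce that the oriented knot complement conjecture and the cosmetic surgery conjecture fail for closed hyperbolic 3-orbifolds, even for geodesics disjoint from the singular locus.
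\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

In \cite{GL}, Gordon and Luecke proved that a knot in $S^3$ is determined by its complement. Problem 1.81 of Kirby's list \cite{Kirby} collects several proposed extensions of their theorem, which go back to Gordon \cite{Gordon} and to Bleiler, Hodgson and Weeks \cite{BHW}. Among them are the following.
\begin{enumerate}
\item The \emph{cosmetic surgery conjecture}: Dehn fillings of a knot exterior along inequivalent slopes are never orientation-preservingly homeomorphic.
\item The \emph{oriented knot complement conjecture}: two knots in a closed oriented 3-manifold with orientation-preservingly homeomorphic complements are equivalent.
\item Closed geodesics in a hyperbolic 3-manifold are determined by their complements, even if orientation-reversing homeomorphisms are allowed.
\end{enumerate}
In the first two statements the exterior is assumed to have incompressible boundary. Two slopes, or two knots, are \emph{equivalent} if a homeomorphism of the ambient manifold carries one to the other.

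Reversal of orientation is by now known to be a source of counterexamples. Bleiler, Hodgson and Weeks \cite{BHW} found a hyperbolic manifold with two inequivalent slopes whose fillings are mirror image lens spaces. Ichihara and Jong, with Masai \cite{IJ}, found one whose fillings are hyperbolic. In an example of Dunfield, recorded in \cite{FPS}, the cores of two mirror image fillings are moreover geodesics. Most recently, Ren \cite{Ren} constructed infinite families of chirally cosmetic surgeries on chiral hyperbolic knots, as well as purely cosmetic surgeries on hyperbolic manifolds with several cusps. This is the closest earlier work to ours.

We are concerned here with what remains of (3): is a single closed geodesic in a finite-volume hyperbolic 3-manifold determined by its \emph{oriented} complement? We show that it is not. In fact the oriented complement does not even determine the length of the geodesic, and this can happen infinitely often in one manifold. To our knowledge, neither phenomenon has been observed before. All that is required is a surface of the following kind.

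\begin{defn}
Let $N$ be a compact oriented 3-manifold, and let $T_1 \neq T_2$ be torus components of $\partial N$. A properly embedded, oriented pair of pants $P \subset N$ is \emph{admissible} if one of its cuffs is an essential curve $a \subset T_1$, and the other two are essential curves $b_+, b_- \subset T_2$ with $[b_-] = -[b_+]$ in $H_1(T_2)$. All three cuffs carry the boundary orientation, and we write $b := [b_+]$.
\end{defn}

If the interior of $N$ is hyperbolic, then $H_1(T_2)$ acts by translations on a horosphere. For $m \in H_1(T_2)$, we let $\tau(m) \in \mathbb{C}$ be the translation of $m$ divided by that of $b$. Fix a class $m_0$ such that $\{m_0,b\}$ is a basis, and put
$$m_k := m_0 + kb, \qquad \tau_k := \tau(m_k) = \tau(m_0) + k.$$

\begin{thm}
\label{main}
Let $N$ be a compact oriented 3-manifold whose interior $N^\circ$ is hyperbolic of finite volume, and suppose that $N$ contains an admissible pair of pants. Then for all sufficiently large $k$ there are simple closed geodesics $\gamma_k^+, \gamma_k^- \subset N^\circ$ such that
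\begin{enumerate}
\item there is an orientation-preserving homeomorphism $N^\circ - \gamma_k^+ \rightarrow N^\circ - \gamma_k^-$; and
\item their lengths $\ell_k^\pm$ satisfy $\cosh(\ell_k^\pm/2) = \abs{\tau_k} + \abs{\tau_k \mp 1}$.
\end{enumerate}
In particular $\ell_k^+ < \ell_k^-$, and no homeomorphism of $N^\circ$ carries $\gamma_k^+$ to $\gamma_k^-$.
\end{thm}

The hypothesis holds for the exterior of any hyperbolic link in which one component bounds a disc meeting the rest of the link in exactly two points, lying on one component and having opposite signs. The Whitehead link and the Borromean rings are examples. For the Whitehead link, whose cusp shape is $2+2i$, we may take $\tau_k = k + 2i$, and the two lengths are given by
$$\cosh(\ell_k^\pm/2) = \sqrt{k^2+4} + \sqrt{(k\mp1)^2+4}.$$

The cusps can be closed up if we admit a singular locus. This gives counterexamples to the orbifold versions of all three statements above, with orientations preserved.

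\begin{thm}
\label{orbifold}
There are infinitely many closed oriented hyperbolic 3-orbifolds $\mathcal{O}$, with singular locus a two-component link, which contain simple closed geodesics $\gamma^+, \gamma^-$ disjoint from the singular locus such that
\begin{enumerate}
\item $\mathcal{O} - \gamma^+$ and $\mathcal{O} - \gamma^-$ are orientation-preservingly homeomorphic orbifolds; and
\item $\gamma^+$ and $\gamma^-$ have different lengths, and so are inequivalent.
\end{enumerate}
The common complement is a hyperbolic orbifold with a single cusp. This cusp is a torus, and carries two inequivalent slopes at distance one whose fillings are both orientation-preservingly homeomorphic to $\mathcal{O}$.
\end{thm}

We stress that we do not settle conjectures (1) and (2), or the oriented form of (3), for closed \emph{manifolds}. Section \ref{closed} explains why the construction stops short of them.

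The proofs have a topological half and a geometric half. The first is a crossing change which can be undone by sweeping a knot around a torus. It is a relative of the surgeries on one-crossing knots in a thickened pair of pants studied by Ni \cite{Ni}. The second identifies the crossing circle, before and after the sweep, with two geodesics which spiral high into a cusp. The use of such spirals to produce simple closed geodesics is due to Kuhlmann \cite{Kuhlmann}.

\section{An application of the Rolfsen twist}

No geometry is needed in this section. Let $P \subset N$ be admissible, and let $m \in H_1(T_2)$ be any class such that $\{m,b\}$ is a basis. We associate two knots to $m$, one for each cuff on $T_2$.

Up to isotopy, there is a unique essential arc $\lambda_\pm \subset P$ with both ends on $b_\pm$. It cuts $P$ into two annuli. The one containing $a$ has as its other boundary component a circle $\lambda_\pm \cup \sigma_\pm$, where $\sigma_\pm$ is an arc of $b_\pm$. We orient this circle so that it is homotopic to $a$.

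Let $\nu_\pm \subset T_2$ be an embedded arc with the same initial and terminal points as $\sigma_\pm$, such that
\begin{equation}
\label{nu}
\text{the interior of $\nu_\pm$ misses $b_\pm$,} \qquad \text{and} \qquad [\nu_\pm - \sigma_\pm] = m \in H_1(T_2).
\end{equation}
Then $\nu_\pm$ is a spanning arc of the annulus obtained by cutting $T_2$ along $b_\pm$, with prescribed endpoints and homotopy class. Hence \eqref{nu} determines it up to isotopy.

\begin{defn}
We let $K^\pm(m)$ be the knot obtained by pushing the simple closed curve $\lambda_\pm \cup \nu_\pm$ into the interior of $N$.
\end{defn}

\begin{prop}
\label{twist}
There is an orientation-preserving homeomorphism from the exterior of $K^+(m)$ in $N$ to the exterior of $K^-(m)$ in $N$ which
\begin{enumerate}
\item preserves the slope $a$ on $T_1$ and the slope $m$ on $T_2$;
\item is the identity on the other components of $\partial N$; and
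\item takes the meridian of $K^+(m)$ to a slope at distance one from the meridian of $K^-(m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widehat{N}$ be the result of filling $T_1$ along $a$ and $T_2$ along $m$, and let $J$ and $L$ be the respective cores. The curve $a$ bounds a meridian disc of the first solid torus. The curves $b_\pm$ are longitudes of the second, and cobound an annulus containing $L$. Since $[b_-] = -[b_+]$, the union of $P$ with this disc and annulus is orientable, and so is a torus $\Theta$. It contains $L$ as an essential curve and meets $J$ transversely in one point.

Choose coordinates $(x,y,z) \in [-1,1] \times (\mathbb{R}/\mathbb{Z})^2$ on a neighbourhood of $\Theta = \{x=0\}$ in which
$$J = \{y = z = 0\} \qquad \text{and} \qquad L = L_{1/2}, \quad \text{where } L_t := \{x = 0,\ z = t\}.$$
We may assume that $b_+$ lies on the side of $L$ with smaller $z$. Fix a small $\delta > 0$, and for $\delta \leq t \leq 1-\delta$ let $N_t$ be the complement in $\widehat{N}$ of thin round tubes about $J$ and $L_t$. Since $L_t$ misses $J$ for these $t$, an ambient isotopy in the $z$-direction identifies each pair $(N_t, \Theta \cap N_t)$ with $(N,P)$. Under this identification, $b_+$ is always the cuff just below $L_t$ and $b_-$ the cuff just above it.

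Now let $D$ be the round disc of radius $3\delta$ about the origin in one of the two planes $x = \pm y$, and let $C = \partial D$. Each of $J$, $L_\delta$ and $L_{1-\delta} = L_{-\delta}$ crosses $D$ once. Orient $D$ so that a small circle in $D$ about $J$ is the oriented curve $a$. The small circles in $D$ about $L_\delta$ and about $L_{-\delta}$ then represent one and the same class $\pm m$. Changing the plane changes this sign, so we choose the plane for which the class is $m$.

Viewed along the $z$-axis, $J$ and $L_{\pm\delta}$ have a single crossing near the origin, and they pass through a thickening of $D$ as a two-strand braid with one crossing. The braids for $L_\delta$ and $L_{-\delta}$ differ by a full twist. Thus a Rolfsen twist along $D$ of the appropriate sign \cite[Chapter 9]{Rolfsen} gives an orientation-preserving self-homeomorphism of the exterior of $C$ in $\widehat{N}$, supported in a ball, which carries $J \cup L_\delta$ to $J \cup L_{-\delta}$. It takes meridians of these two components to meridians, and it takes the meridian of $C$ to the meridian plus or minus the longitude. Its restriction is a homeomorphism from the exterior of $C$ in $N_\delta$ to the exterior of $C$ in $N_{1-\delta}$ with the three stated properties.

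It remains to recognise $C$ in these two copies of $N$. Consider first $N_\delta$. Within its plane, $C$ is isotopic to the band sum of a circle about $J$ and the ellipse $D \cap T_2$, along a thin band following the $z$-axis. This band sum is the union of two arcs. The first leaves $T_2$ near the lowest point of the ellipse, which lies on $b_+$, then loops once about $J$ and returns. The second runs around the rest of the ellipse.

Rotate the first arc about the $z$-axis through an angle of $\pi/4$ into the plane $x=0$, sliding its ends along $T_2$. The plane of the arc stays transverse to $J$ and meets it only at the origin, so this is an isotopy in $N_\delta$. At the end, the first arc is $\lambda_+$, with the orientation specified above. The second has its ends on $b_+$, has interior disjoint from $b_+$, and closes up along $\sigma_+$ to a curve in the class $m$. It is therefore $\nu_+$, and $C \subset N_\delta$ is $K^+(m)$.

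In $N_{1-\delta}$ the curve $L_{-\delta}$ lies just below $J$, so the band meets the ellipse at its highest point, which lies on $b_-$. The two small circles still represent $a$ and $m$. The same isotopy now shows that $C \subset N_{1-\delta}$ is $K^-(m)$.
\end{proof}

\section{Geometric preliminaries}

From now on $N^\circ$ is hyperbolic of finite volume. Our aim is to show that $K^\pm(m_k)$ is isotopic to a geodesic when $k$ is large, and to compute its length. We treat the two signs together.

\subsection{Coordinates at a Cuff}
\label{coordinates}

The surface $P$ is incompressible, because every essential simple closed curve in it is parallel to a cuff. By a theorem of Adams \cite{Adams}, a properly embedded incompressible thrice-punctured sphere in a finite-volume hyperbolic 3-manifold is isotopic to a totally geodesic one. We therefore take $P$ to be totally geodesic and $\lambda_\pm$ to be geodesic. We identify the compact manifold $N$ with the complement in $N^\circ$ of disjoint embedded horoball cusps. These are chosen so small that they meet the complete surface, and the complete geodesics extending $\lambda_\pm$, only in neighbourhoods of their ends.

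Write points of upper half-space as $(\zeta,s) \in \mathbb{C} \times \mathbb{R}_{>0}$. Place the cusp $T_2$ at $\infty$, so that $T_2$ is covered by a horosphere $\{s = h\}$. The hyperbolic structure on a thrice-punctured sphere is unique. Hence, after a complex affine change of $\zeta$ depending on the sign $\pm$, we may assume that $P$ has a lift in the vertical plane over $\mathbb{R}$ whose stabiliser is generated by
$$A = \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix} \qquad \text{and} \qquad B = \begin{pmatrix} 1 & 4 \\ 0 & 1 \end{pmatrix},$$
where $B$ represents the oriented cuff $b_\pm$ and the fixed point $0$ of $A$ corresponds to $a$. Since $\tr BA = -2$, while $\tr BA^{-1} = 6$, it is $A$ rather than $A^{-1}$ which represents $a$ with its boundary orientation. Shrinking the cusp if necessary, we assume that $h > 1$.

The class $[b_\pm] = \pm b$ acts as translation by $4$. Consequently $m_k$ acts as translation by
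\begin{equation}
\label{omega}
\omega = \pm 4\tau_k,
\end{equation}
and $T_2 = \mathbb{C}/\Lambda$, where $\Lambda = 4\mathbb{Z} + \omega\mathbb{Z}$. The sign in \eqref{omega} is the source of the difference in lengths. Note that $\abs{\omega} \rightarrow \infty$ as $k \rightarrow \infty$, while $\im \omega$ is a non-zero constant.

A fundamental domain for $\langle A,B\rangle$ in the plane over $\mathbb{R}$ is the part of the strip $\abs{\zeta} \leq 2$ lying above the unit semicircles centred at $1$ and $-1$. We have $A(1,s) = (-1,1/s)$, so the two vertical rays over $\pm1$ in this domain join up to form a simple geodesic. This geodesic separates the cusp $0$ from the cusp $\pm 2$, so it is $\lambda_\pm$. The oriented circle $\sigma_\pm \cup \lambda_\pm$ lifts to the path which runs horizontally from $(1,h)$ to $(-1,h)$ and then vertically down to $A(1,h)$.

The lifts of $b_\pm$ to the horosphere are the lines $\im\zeta \in \mathbb{Z}\cdot\im\omega$. The straight segment from $(1,h)$ to $(\omega-1,h)$ therefore projects to an embedded arc satisfying \eqref{nu}. We have proved the following lemma.

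\begin{lem}
\label{lift}
For $m = m_k$, the curve $\nu_\pm \cup \lambda_\pm$ lifts to the path which runs along the horizontal segment from $(1,h)$ to $(\omega-1,h)$, and then vertically down to $G(1,h)$, where
$$G = \begin{pmatrix} 1 & \omega \\ 0 & 1\end{pmatrix} A = \begin{pmatrix} 1-\omega & \omega \\ -1 & 1 \end{pmatrix}.$$
In particular, the holonomy of $K^\pm(m_k)$ is conjugate to $G$, and $\tr G = 2 \mp 4\tau_k$.
\end{lem}

\subsection{Straightening the Knots}

Lemma \ref{lift} identifies the closed geodesic which is homotopic to $K^\pm(m_k)$. In order to compare complements, we need an isotopy.

\begin{lem}
\label{straight}
For all sufficiently large $k$, the closed geodesic in the free homotopy class of $K^\pm(m_k)$ is simple, and is isotopic to $K^\pm(m_k)$ in $N^\circ$.
\end{lem}

\begin{proof}
All estimates below are as $k \rightarrow \infty$. The fixed points of $G$ are the roots of $\zeta^2 - \omega\zeta + \omega$. The repelling one is
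$$\zeta_0 = 1 + \omega^{-1} + O(\abs{\omega}^{-2}),$$
and the attracting one is $\omega - \zeta_0$. The axis of $G$ is the semicircle joining them, which has radius $R = \abs{\omega - 2\zeta_0}/2$. It crosses the horosphere $\{s=h\}$ at the points $(\xi,h)$ and $(\omega-\xi,h)$, where
$$\xi = \zeta_0 + \frac{R - \sqrt{R^2-h^2}}{2R}\,(\omega - 2\zeta_0).$$
The fraction is real and is $O(\abs{\omega}^{-2})$. Since $\im\omega$ is constant, we obtain
\begin{equation}
\label{estimate}
\xi = 1 + O(\abs{\omega}^{-1}) \qquad \text{and} \qquad \im \xi = O(\abs{\omega}^{-2}).
\end{equation}

The point $G(\xi,h)$ lies on the axis, close to $(\omega-1,1/h)$, and so comes after $(\omega-\xi,h)$. Thus one period of the axis consists of an arch above the horosphere, from $(\xi,h)$ to $(\omega-\xi,h)$, followed by the geodesic segment from $(\omega-\xi,h)$ to $G(\xi,h)$.

Let $\eta$ be any point of the straight segment from $1$ to $\xi$. The estimates \eqref{estimate} hold uniformly with $\eta$ in place of $\xi$. Define a closed curve $\Gamma_\eta \subset N^\circ$ as the projection of the following two arcs:
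\begin{enumerate}
\item the horizontal segment from $(\eta,h)$ to $(\omega-\eta,h)$;
\item the geodesic segment from $(\omega-\eta,h)$ to $G(\eta,h)$.
\end{enumerate}
We claim that $\Gamma_\eta$ is embedded for every such $\eta$, once $k$ is large.

After translation by $-\omega$, the second arc runs from $(-\eta,h)$ to $A(\eta,h)$. This description does not involve $\omega$. As $\eta \rightarrow 1$ the arc converges smoothly to a lift of $\lambda_\pm$, which is properly embedded in $N$ and orthogonal to $T_2$. The ends of the second arc always project to $T_2$. Hence, for large $k$, it too projects to a properly embedded arc in $N$.

The first arc projects into $T_2$, so it remains to check that it is embedded there. Put $v = \omega - 2\eta$. If the projection is not embedded, then $\theta v \in \Lambda$ for some $0 < \theta \leq 1$. The ratio $\im v/\im\omega$ tends to $1$, so $\im(\theta v)/\im\omega$ lies strictly between $0$ and $2$. Being an integer, it equals $1$. Therefore $\theta v - \omega \in 4\mathbb{Z}$, and
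$$\theta - 1 = \frac{2\im\eta}{\im v} = O(\abs{\omega}^{-2}).$$
But then
$$\theta v - \omega = (\theta-1)\omega - 2\theta\eta = -2 + O(\abs{\omega}^{-1}),$$
which is not in $4\mathbb{Z}$ for large $k$. This proves the claim.

The curves $\Gamma_\eta$ now form an isotopy from $\Gamma_\xi$ to $\Gamma_1$, and $\Gamma_1 = \nu_\pm \cup \lambda_\pm$ by Lemma \ref{lift}. Finally, the arch is a graph over the first arc of $\Gamma_\xi$, which is embedded in $T_2$. So the arch projects to an embedded arc in the cusp, and we can lower it vertically onto $T_2$ without meeting the interior of the second arc. The closed geodesic is thus simple and isotopic to $\Gamma_\xi$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

For large $k$, let $\gamma_k^\pm$ be the simple closed geodesic isotopic to $K^\pm(m_k)$ given by Lemma \ref{straight}. Statement (1) follows from Proposition \ref{twist}.

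A loxodromic element with complex length $\mathcal{L}$ has trace $t = \pm2\cosh(\mathcal{L}/2)$, so that
$$\abs{t-2} + \abs{t+2} = 4\abs{\sinh(\mathcal{L}/4)}^2 + 4\abs{\cosh(\mathcal{L}/4)}^2 = 4\cosh(\re\mathcal{L}/2).$$
Substituting $t = 2 \mp 4\tau_k$ from Lemma \ref{lift} gives (2).

When $\re\tau_k > 0$ we have $\abs{\tau_k - 1} < \abs{\tau_k+1}$, and so $\ell_k^+ < \ell_k^-$. By Mostow--Prasad rigidity, every homeomorphism of $N^\circ$ is homotopic to an isometry. It therefore preserves the length of the geodesic in each free homotopy class, and cannot carry $\gamma_k^+$ to $\gamma_k^-$. \qed

\medskip

Since $\ell_k^\pm \rightarrow \infty$, the theorem provides infinitely many inequivalent pairs. In the language of Dehn filling, it reads as follows.

\begin{cor}
\label{cosmetic}
For large $k$, the exterior $M_k$ of $\gamma_k^+$ is hyperbolic. Its new boundary torus carries two inequivalent slopes at distance one, whose fillings are both orientation-preservingly homeomorphic to $N$. The cores of both fillings are isotopic to geodesics.
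\end{cor}

\begin{proof}
The complement of a simple closed geodesic in an orientable finite-volume hyperbolic 3-manifold is hyperbolic \cite{Kojima,Sakai}. The two slopes are the meridians of $\gamma_k^+$ and $\gamma_k^-$, which have distance one by Proposition \ref{twist}. A homeomorphism of $M_k$ taking one to the other would extend to a homeomorphism of $N^\circ$ taking $\gamma_k^+$ to $\gamma_k^-$.
\end{proof}

\subsection{Proof of Theorem \ref{orbifold}}

We use Thurston's hyperbolic Dehn filling theorem \cite[Chapter 5]{Thurston}, \cite{DM} in the following form. Let $X$ be a compact orientable 3-manifold with finite-volume hyperbolic interior, and fix slopes on some of its boundary tori. Let $X_n$ be the orbifold obtained by filling along these slopes and giving each core cone angle $2\pi/n$. Then $X_n$ is hyperbolic for all large $n$. Moreover, after isotopies of the inclusion, the hyperbolic metrics of the $X_n$ converge smoothly to the complete metric on each compact subset of the interior of $X$.

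Let $N$ be the exterior of the Whitehead link, and fix $k$ as in Theorem \ref{main}. Let $\mathcal{O}_n$ be the closed orbifold obtained by filling $T_1$ along $a$ and $T_2$ along $m_k$, with cone angle $2\pi/n$ on both cores. It is hyperbolic for large $n$, and different values of $n$ give different orbifolds.

A closed hyperbolic geodesic is non-degenerate, so it persists under smoothly small changes of the metric near it. Hence, for large $n$, there are closed geodesics $\gamma^\pm \subset \mathcal{O}_n$ which are $C^1$-close to $\gamma_k^\pm$. They are simple, miss the singular locus, and are isotopic to $\gamma_k^\pm$ in its complement. Their lengths converge to $\ell_k^\pm$, and so are different for large $n$. Mostow rigidity, applied to the orbifold fundamental group, shows that no homeomorphism of $\mathcal{O}_n$ carries one to the other. This proves (2).

The homeomorphism of Proposition \ref{twist} preserves the slopes $a$ and $m_k$. It therefore extends over the two singular solid tori, which proves (1).

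Finally, $\mathcal{O}_n - \gamma^+$ is obtained from the hyperbolic manifold $M_k$ by orbifold filling on two of its three cusps. It is thus hyperbolic for large $n$, with a single torus cusp. The assertion about slopes follows as in Corollary \ref{cosmetic}. \qed

\subsection{A Remark on Closed Manifolds}
\label{closed}

The Rolfsen twist in Proposition \ref{twist} changes the framings of $J$ and $L$ by one. The resulting homeomorphism of exteriors therefore acts on $T_1$ by a Dehn twist along $a$, and on $T_2$ by a Dehn twist along $m$. These are the only slopes it preserves, so it extends to a homeomorphism between knot exteriors in one and the same Dehn filling of $N$ only if we fill along $a$ and $m$. If we do so with cone angle $2\pi$, then both knots become the crossing circle $C$, which bounds a disc. This is why the singular locus is needed in Theorem \ref{orbifold}, and why a counterexample among closed manifolds would require a further idea.

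\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{BHW} S. Bleiler, C. Hodgson and J. Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. \textbf{2} (1999), 23--34.

\bibitem{DM} W. Dunbar and G. R. Meyerhoff, \emph{Volumes of hyperbolic 3-orbifolds}, Indiana Univ. Math. J. \textbf{43} (1994), 611--637.

\bibitem{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Excluding cosmetic surgeries on hyperbolic 3-manifolds}, arXiv:2403.10448.

\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, 631--642.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{IJ} K. Ichihara and I. D. Jong, with an appendix by H. Masai, \emph{Cosmetic banding on knots and links}, arXiv:1602.01542.

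\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, 1997, 35--473.

\bibitem{Kojima} S. Kojima, \emph{Isometry transformations of hyperbolic 3-manifolds}, Topology Appl. \textbf{29} (1988), 297--307.

\bibitem{Kuhlmann} S. Kuhlmann, \emph{Geodesic knots in cusped hyperbolic 3-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 2151--2162.

\bibitem{Ni} Y. Ni, \emph{Dehn surgeries on knots in product manifolds}, J. Topol. \textbf{4} (2011), 799--816.

\bibitem{Ren} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem{Rolfsen} D. Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{Sakai} T. Sakai, \emph{Geodesic knots in a hyperbolic 3-manifold}, Kobe J. Math. \textbf{8} (1991), 81--87.

\bibitem{Thurston} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

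\end{thebibliography}

\end{document}
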